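\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\frakp}{\mathfrak p}
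\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The monodromy of cyclic Pryms via four-holed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a cyclic cover of smooth projective curves, and let one tame
ramification point move.  Rains proved that if the Prym has rank at least
$5$ over the cyclotomic ring, then the geometric monodromy of this family
contains an ad\`elic special unitary group.  We give a shorter proof, valid
in every genus and characteristic.  The classification of finite groups
generated by pseudo-reflections is replaced by Dickson's list of subgroups
of $\PGL_2$, applied to four-holed spheres in the base curve.  Lifting to
prime powers comes down to finding a single element, and neither singular
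curves nor N\'eron models are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Prym of a cyclic cover $\hat C\to C$ of degree $N$ has an action of
$\Z[\zeta_N]$, so in a family of such covers the monodromy on its Tate
modules is unitary.  The monodromy is called {\em large} if it contains the
product of the corresponding special unitary groups.  The main theorem of
Rains \cite{Rains} says that this already happens when $C$ is fixed and a
single tame ramification point moves, provided the Prym has rank $n\ge 5$
over $\Z[\zeta_N]$.  The only primes left out of the product are the
characteristic and those modulo which the monodromy is reducible.  We give
a simpler proof of this theorem (Theorem \ref{thm:main} below), with no
restriction on $N$, on the genus, or on the characteristic, which may
divide $N$.  We do not revisit the other results of \cite{Rains}, on lower
rank, on covers with no tame ramification point, and on Selmer groups.

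The original proof identifies the monodromy in genus $0$ with a rigid
Jordan-Pochhammer group.  Its image modulo a prime (found for $n>8$ by
V\"olklein \cite{Volklein}) is determined from the classification of all
finite irreducible groups generated by pseudo-reflections, together with
the list of finite Jordan-Pochhammer groups over $\C$.  Prime powers are
reached through a corrected form of Vasiu's lifting theorem and separate
arguments at ramified primes.  Higher genus and wild ramification require a
study of Pryms of singular curves.

The observation that lets us avoid these tools is that the ramification
points can be gathered into four clusters.  The complement of the clusters
is a four-holed sphere, and its mapping classes act essentially through
$\GL_2$, whose finite subgroups are known.  Modulo a given prime there are
two cases.  If the local monodromies generate a group of order at least
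$6$, a short combinatorial lemma supplies enough clusterings to produce a
full group of transvections.  If the order is at most $5$, then some
cluster has trivial monodromy, and Dehn twists give unipotent elements
directly.  Either way we obtain two opposite unipotent radicals, and these
generate the special unitary group.  The same clusters provide the one
element needed to lift to prime powers.  A base curve of higher genus is
simply cut open into a sphere, which does not change its twisted homology.

Several ingredients are borrowed.  The division into single primes, pairs
of primes and lifting follows \cite{Rains}, as does the use of powers of
semisimple elements at ramified primes.  The choice of weights that tames
the wild case is also due to Rains.  Like him, we rely there on the Oort
conjecture, proved in \cite{OW,Pop}, but we apply Deligne's theorem on Swan
conductors in place of N\'eron models.  The description of twisted homology
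by arcs goes back at least to \cite{DM}.  The commutator in Section 4.1 is
Venkataramana's \cite{Venky}.  It was used on both sides of a curve by
Menet and Nguyen \cite{MN}, and modulo odd primes by Nesterov
\cite{Nesterov}, whose main theorem concerns covers of the line of odd
prime degree $N$ with more than $N$ ramification points, and uses the
classification of groups generated by transvections.  Menet and Nguyen also
start from a rank $2$ subgroup with a twist of order greater than $5$ to
prove Zariski density over $\C$.

Section 2 describes Dehn twists on a punctured sphere, and Section 3 fixes
notation and proves the combinatorial lemma.  Sections 4, 5 and 6 treat
single primes, pairs of primes and prime powers.  Section 7 states the main
theorem and proves it in characteristic $0$, and Section 8 deduces it in
characteristic $p$.

\section{Monodromy of punctured spheres}

Let $N>1$ and $O=\Z[\zeta_N]$.  Let $\Sigma$ be a sphere with punctures
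indexed by a set $I$ of size $n+2\ge 4$.  Fix a $\mu_N$-cover of $\Sigma$
with monodromy $\lambda_i\ne 1$ around the $i$-th puncture, and let $\cL$
be the associated rank $1$ local system of $O$-modules.  For $T\subset I$
put $\lambda_T=\prod_{i\in T}\lambda_i$, so that $\lambda_I=1$.  Let
$\Lambda$ be an $O$-algebra, with an involution extending complex
conjugation, in which every $1-\lambda_i$ is a unit, and put
\[
V=H_1(\Sigma;\cL\otimes\Lambda).
\]

A circle with monodromy $\lambda$ has no twisted homology if $1-\lambda$ is
a unit.  Hence $V$ agrees with locally finite homology.  In particular, the
intersection pairing $\la\,,\ra$ is a perfect anti-Hermitian form on $V$
(linear in the first variable), and an arc joining two punctures has a
class in $V$, defined up to a unit.  Moreover, by Mayer-Vietoris, cutting a
surface along such a circle changes neither its homology nor the form.

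Let $\Gamma$ be the group of mapping classes of $\Sigma$ fixing each
puncture, together with a lift to the $\mu_N$-cover.  It acts on $V$ by
isometries.  Call $T\subset I$ {\em admissible} if $2\le|T|\le n$.  For
such a set, choose a disc containing exactly the punctures in $T$, and let
$V_T$ be the span of the arcs in the disc.  Let $\tau_T\in\Gamma$ be the
Dehn twist about its boundary, lifted so as to be the identity outside.
For a suitable direction of twisting, the lift is multiplication by
$\lambda_T$ inside.  Thus if $1-\lambda_T$ is a unit, then $V_T$ has rank
$|T|-1$ and
\begin{equation}\label{eq:ss}
V=V_T\oplus V_T^\perp,\qquad \tau_T=\lambda_T\oplus 1.
\end{equation}
If instead $\lambda_T=1$, the boundary circle has an isotropic class $e$,
which pairs to a unit with any arc crossing it once, and the usual formula
for a Dehn twist reads
\begin{equation}\label{eq:unip}
\tau_T(x)=x\pm\la x,e\ra e.
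\end{equation}

A {\em chain} is a simple path through all the punctures, in any order.
Given a chain, number the punctures $1,\dots,n+2$ along it.  Let $v_j$ be
the class of the arc from $j$ to $j+1$, and let $r_j=\tau_{\{j,j+1\}}$ be
the twist about a thin disc around that arc.

\begin{lem}\label{lem:chain}
  Suitably normalized, $v_1,\dots,v_{n+1}$ generate $V$, subject only to
  \begin{equation}\label{eq:rel}
  \sum_j(1-\lambda_1\cdots\lambda_j)v_j=0.
  \end{equation}
  The pairing $\la v_i,v_j\ra$ is zero if $|i-j|>1$ and a unit if
  $|i-j|=1$.  Moreover, $r_j$ has determinant $\lambda_j\lambda_{j+1}$, and
  $r_j(x)=x+c_j\la x,v_j\ra v_j$ for a unit $c_j$.
\end{lem}

\begin{proof}
  The open arcs and their complement form a cell decomposition of $\Sigma$,
  and \eqref{eq:rel} is the boundary of the $2$-cell.  Its first and last
  coefficients are units, so omitting either $v_1$ or $v_{n+1}$ leaves a
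  basis.  Arcs with disjoint closures are orthogonal.  Since the form is
  perfect, $\la v_2,v_1\ra$ must therefore be a unit.

  The twist $r_1$ fixes $v_3,\dots,v_{n+1}$.  It adds to $v_2$ a loop from
  the second puncture around the first, whose class is a unit times
  $(1-\lambda_1)v_1$.  This gives the formula for $r_1$, and
  $r_1v_1=\lambda_1\lambda_2v_1$ gives its determinant.  The general case
  follows, since any arc, or pair of consecutive arcs, begins some chain.
\end{proof}

\begin{cor}\label{cor:irr}
  The group generated by $r_1,\dots,r_n$ is absolutely irreducible modulo
  every maximal ideal of $\Lambda$.
\end{cor}

\begin{proof}
  A nonzero invariant subspace pairs nontrivially with some $v_j$, $j\le
  n$.  It then contains $v_j$, hence its neighbours, and so all of
  $v_1,\dots,v_n$.
\end{proof}

\section{Largeness}

Until the end of Section 6, we assume that $n\ge5$ and that the $\lambda_i$
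generate $\mu_N$.  A prime $\frakp$ of $\Q(\zeta_N+\zeta_N^{-1})$, of
residue characteristic $l$, is {\em good} if no $\lambda_i$ has $l$-power
order.  We may then take $\Lambda$ to be the completion $O_\frakp$, and we
write $V_\frakp$ (or just $V$) for the resulting module.  Its isometry
group is $\GU(V)$, and $\SU(V)$ is the subgroup of determinant $1$.

\begin{defn}
  A group acting by isometries on all the $V_\frakp$ is {\em large} if the
  closure of its image contains $\prod_{\frakp\text{ good}}\SU(V_\frakp)$.
\end{defn}

Fix a good prime.  Let $k$ be the quotient of $\Lambda$ by its radical,
$k_0\subset k$ the field fixed by the involution, and $W=V\otimes k$.  Let
$M\ge2$ be the prime-to-$l$ part of $N$.  If $M=2$, then $l$ is odd,
$k=k_0=\F_l$, and $\SU(W)=\Sp_n(\F_l)$.  Otherwise $k$ is a quadratic field
extension of $k_0$ or is $k_0\times k_0$, and $\SU(W)$ is accordingly
$\SU_n(k_0)$ or $\SL_n(k_0)$.  We treat these cases together.

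A vector of $W$ is {\em primitive} if it is nonzero modulo each maximal
ideal of $k$.  For a primitive isotropic vector $e$, the transvections
\[
\rho_e(a):x\mapsto x+a\la x,e\ra e,\qquad a\in k_0,
\]
form the {\em root group} $R_e$.  Let $U_e$ be the group of isometries that
fix $e$ and act trivially on $e^\perp/ke$.  An element $u\in U_e$ acts on
$e^\perp$ by $x\mapsto x-\la x,[u]\ra e$ for a unique $[u]\in e^\perp/ke$.
We use the following textbook facts (see, e.g., \cite{Taylor}).
\begin{itemize}
\item[(a)] The map $u\mapsto[u]$ is a homomorphism onto $e^\perp/ke$, with
  kernel $R_e=[U_e,U_e]$.
\item[(b)] The group $U_e$ is transitive on the isotropic vectors $f$ with
  $\la e,f\ra=1$, and $uf\equiv f+[u]$ modulo $ke$.  For such an $f$, the
  groups $R_e$ and $R_f$ generate $\SU(ke+kf)\cong\SL_2(k_0)$, while $U_e$
  and $U_f$ generate $\SU(W)$.
\item[(c)] The group $\SU(W)$ is perfect, absolutely irreducible, and
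  generated by the $\rho_e(1)$.  Its central quotient $\PSU(W)$ is simple.
\end{itemize}

All of our clusters in the case $M\ge 6$, and at primes dividing $N$, come
from the next lemma.

\begin{lem}\label{lem:subset}
  Let $B$ be a quotient of $\mu_N$, and let $B_1,B_2$ be proper subgroups
  of $B$.  Then there is an admissible $T$ such that the image of
  $\lambda_T$ lies outside $B_1\cup B_2$.  If $|B|\ge6$, we may also
  require that this image not have order $5$.
\end{lem}

\begin{proof}
  If every $\lambda_i$ lies in $B_1\cup B_2$, take $T=\{i,j\}$ with
  $\lambda_i\notin B_1$ and $\lambda_j\notin B_2$.  Otherwise, work
  additively in $B/B_1\times B/B_2$, and fix $i$ such that
  $\lambda_i=(a,b)$ with $a,b\ne0$.  Suppose the first claim fails.  If
  $i\notin T$ and $2\le|T|\le4$, then both $T$ and $T\cup\{i\}$ are
  admissible, which forces
  \begin{equation}\label{eq:two}
  \lambda_T\in\{(-a,0),(0,-b)\}.
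  \end{equation}
  Comparing a pair with a triple shows that $\lambda_j\in\{0,\pm\delta\}$
  for all $j\ne i$, where $\delta=(a,-b)$.  By \eqref{eq:two}, no two of
  these $\lambda_j$ add up to $0$ or $\pm\delta$.  So they are all equal,
  and $2\lambda_j\ne0$.  But then sets of sizes $2$, $3$ and $4$ give three
  different values of $\lambda_T$, contradicting \eqref{eq:two}.

  The second claim is automatic unless $5$ divides $|B|$ but neither
  $|B_1|$ nor $|B_2|$.  In that case, apply the first claim to the subgroup
  of order $5$ and the subgroup of elements of order prime to $5$.
\end{proof}

\begin{rem}
  The lemma fails for $n=4$ and $\lambda_1=\cdots=\lambda_6=\zeta_6$, which
  is the example of finite monodromy in rank $4$ noted in \cite{Rains}.
\end{rem}

\section{Largeness modulo one prime}

\begin{prop}\label{prop:res}
  The image $G$ of $\Gamma$ in $\GU(W)$ contains $\SU(W)$.
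\end{prop}

In this section we regard the $\lambda_i$ as elements of $k$.  They
generate a cyclic group $B$ of order $M$, and any generator of $B$
generates $k$ as a ring.  The group $B$ injects into each residue field of
$k$; we fix one, and so view $B$ and $k_0$ inside $\bar\F_l$.

For a primitive isotropic vector $e$, consider the additive group
\[
E=\{[u]:u\in G\cap U_e\}\subset e^\perp/ke.
\]
By (a) and (b), it suffices to find $e$ such that $E=e^\perp/ke$ and $\la
ge,e\ra$ is a unit for some $g\in G$.

\subsection{The case $M\le5$}

By the pigeonhole principle, there is a nonempty set $S$ with $|S|\le M$
and $\lambda_S=1$, and such a set is admissible.  If $M=4$ and two of the
$\lambda_i$ equal $-1$, take $S$ to be those two.  Then each of $S$ and
$I\setminus S$ either has size $2$ or contains an $i$ for which $\lambda_i$
generates $B$.  Choose a chain with $S=\{1,\dots,s\}$, such that
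$\lambda_s$ is a generator if $s>2$, and $\lambda_{s+1}$ is a generator if
$s<n$.  By \eqref{eq:rel}, we may put
\[
e=\sum_{j<s}(1-\lambda_1\cdots\lambda_j)v_j
 =-\sum_{j>s}(1-\lambda_1\cdots\lambda_j)v_j.
\]
These two expressions show that $e$ is orthogonal to $v_j$ for $j\ne s$,
and that $\la e,v_s\ra$ is a unit.  Hence $e$ is primitive and isotropic,
and $\la r_se,e\ra$ is a unit.  The orthogonal submodules
\[
W_1=kv_1+\cdots+kv_{s-2},\qquad W_2=kv_{s+2}+\cdots+kv_{n+1}
\]
are nondegenerate by \eqref{eq:ss}, so counting ranks gives
$e^\perp=ke\oplus W_1\oplus W_2$.  By symmetry, we need only show that
$E\supset W_1$ when $s>2$.

The twist $\tau=\tau_{\{1,\dots,s-1\}}$ acts as $\lambda_s^{-1}$ on $W_1$,
and fixes $e$ and $W_2$.  Write $v_{s-1}=w+be$ with $w\in W_1$ and $b$ a
unit, and put $r=r_{s-1}$, $c=c_{s-1}$.  For $x\in e^\perp$ we have
\[
r(x)=x+c\la x,w\ra(w+be),\qquad
\tau r\tau^{-1}(x)=x+c\la x,w\ra(w+\lambda_sbe).
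\]
Since $\lambda_s-1$ is a unit, $u=r^{-1}\tau r\tau^{-1}$ lies in $U_e$ and
$[u]$ is a unit multiple of $w$.  Now $E\cap W_1$ is stable under $\tau$,
so is a $k$-module, and it is also stable under $r_1,\dots,r_{s-2}$.  It
contains $w$, and $\la w,v_{s-2}\ra$ is a unit.  It therefore contains
$v_{s-2},\dots,v_1$ in turn, as required.

\subsection{The case $M\ge6$}

We use Dickson's theorem (\cite[Ch.~XII]{Dickson}; see also \cite{Faber}):
if a finite subgroup of $\GL_2(\bar\F_l)$ preserves neither a line nor a
pair of lines, then its projective image is isomorphic to $A_4$, $S_4$ or
$A_5$, or is conjugate to $\PSL_2(\F)$ or $\PGL_2(\F)$ for a finite field
$\F$.

\begin{lem}\label{lem:four}
  Let $T$ be admissible, with $t=\lambda_T$ of order greater than $5$.
  Then there are an orthogonal summand $H\subset V$ of rank $2$ and a
  subgroup $\Delta\subset\Gamma$, acting on $V$ through $\SU(H)$, whose
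  image in $G$ contains a group $\rho_f(a_0\F_T)$.  Here $a_0\ne0$, and
  $\F_T\subset k_0$ is a field of order at least $5$ containing $t+t^{-1}$.
\end{lem}

\begin{proof}
  Passing to the complement if necessary, assume $|T|\ge4$.  Let $x^2=t$ in
  $\bar\F_l$.  Some $S_1\subset T$ has $\lambda_{S_1}\notin\{1,\pm x,t\}$.
  Indeed, if no single point will do, then $\lambda_i\in\{\pm x,x^2\}$ for
  all $i\in T$, and two or three of these multiply to $\pm x^3$ or $x^4$,
  which will do.  Similarly, some $S_3\subset I\setminus T$ with one or two
  elements has $\lambda_{S_3}\notin\{1,t^{-1}\}$.  We obtain partitions
  $T=S_1\sqcup S_2$ and $I\setminus T=S_3\sqcup S_4$, whose four products
  $a,b,c,d$ are all different from $1$ and satisfy $ab=t$ and $a\ne b$.

  Enclose the $S_j$ in disjoint discs.  Cutting along their boundaries
  splits off from $V$ the homology $H$ of a four-holed sphere with
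  monodromies $a,b,c,d$.  Join the first three holes by a triangle of arcs,
  and let $r_{12},r_{13},r_{23}$ be the corresponding twists.  They act by
  scalars on the homology of each disc.  So the derived subgroup $\Delta$
  of the group they generate acts through $\SU(H)$.

  On $H\otimes\bar\F_l$ the three twists have eigenvalues $(ab,1)$,
  $(ac,1)$ and $(bc,1)$, and any two of them generate an irreducible group
  by Corollary \ref{cor:irr}.  Suppose they preserve a pair of lines.  Then
  $r_{12}$, having nonzero trace, fixes both lines, so $r_{13}$ and
  $r_{23}$ swap them.  This gives $ac=bc=-1$, contradicting $a\ne b$.
  Since $r_{12}$ has projective order greater than $5$, Dickson's theorem
  shows that the projective image is $\PSL_2(\F_T)$ or $\PGL_2(\F_T)$, with
  $|\F_T|\ge5$ and $t+t^{-1}\in\F_T$.  The image of $\Delta$ is thus
  conjugate to $\SL_2(\F_T)$, and its Sylow $l$-subgroups have the stated
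  form.
\end{proof}

Such a set $T$ exists: apply Lemma \ref{lem:subset} to the $3$-torsion and
the $4$-torsion of $B$.  Choose $e$ so that the order $q$ of $G\cap R_e$ is
maximal; then $q\ge5$.  This is enough to put vectors in general position.

\begin{lem}\label{lem:gen}
  For $i=1,2,3$, let $\phi_i$ be a nonzero linear map from $W$ to a residue
  field of $k$.  For any primitive $x\in W$, there is $g\in G$ such that
  all three $\phi_i(gx)$ are nonzero.  In particular, for primitive $y$ we
  can make $\la gx,y\ra$ a unit while imposing one further such condition.
\end{lem}

\begin{proof}
  Let $G^+$ be generated by the conjugates of $G\cap R_e$, and let $\frakm$
  be a maximal ideal of $k$.  By Clifford's theorem, $W/\frakm W$ is a
  direct sum of conjugate simple $G^+$-modules.  They are nontrivial, hence
  of dimension at least $2$.  They are pairwise nonisomorphic, as a
  transvection acts nontrivially on only one summand, so $G$ permutes them.
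  But each $r_j$ fixes a nonzero vector in every summand, and so preserves
  it.  By Corollary \ref{cor:irr}, $G^+$ is irreducible on $W/\frakm W$.

  We may thus choose $g_i\in G^+$ with $\phi_i(g_ix)\ne0$.  Concatenating
  words for the $g_i$, we see that all three are values of a single product
  $g=\rho_{e_1}(a_1)\cdots\rho_{e_m}(a_m)\in G^+$, in which each $a_j$
  ranges over a group of order $q$.  Each $\phi_i(gx)$ is a nonzero
  polynomial of degree at most $1$ in each $a_j$.  Their product has degree
  at most $3<q$ in each variable, so does not vanish at all these points.
\end{proof}

\begin{lem}\label{lem:root}
  The group $G$ contains $R_e$.
\end{lem}

\begin{proof}
  We first show that $\F_T\subset\F_q$ for every $T$ as in Lemma
  \ref{lem:four}.  This is clear if $q=5$, so assume $q>5$.  After
  conjugating, we may assume by Lemma \ref{lem:gen} that $\la e,f\ra$ is a
  unit.  Then $G\cap R_e$ and $G\cap R_f$ are Sylow $l$-subgroups of the
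  subgroup of $\SL_2(k_0)$ that they generate.  This subgroup preserves no
  line or pair of lines, and none of $A_4$, $S_4$, $A_5$ has an abelian
  subgroup of order $q$.  By Dickson's theorem, both Sylow subgroups are
  parametrized by lines over the same field $\F$.  Hence $|\F|=q$ and
  $\F_T\subset\F$.

  It follows that $\lambda_T+\lambda_T^{-1}\in\F_q$ for every admissible
  $T$ such that $\lambda_T$ does not have order $5$, since for orders at
  most $4$ this sum lies in $\F_l$.  All these $\lambda_T$ therefore lie in
  one of the two groups $B_\pm=\{\lambda\in B:\lambda^q=\lambda^{\pm1}\}$.
  By Lemma \ref{lem:subset}, one of $B_\pm$ equals $B$.  Thus $\F_q$
  contains the image of $\zeta_N+\zeta_N^{-1}$, which generates $k_0$, and
  so $q=|k_0|$.
\end{proof}

We can now finish the proof of Proposition \ref{prop:res}.  Since $M>2$,
the twist $r$ about some arc has determinant $\lambda_i\lambda_j\ne1$.  Let
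$v$ be the class of this arc.  Replacing $e$ by a $G$-translate, assume
that $\la e,v\ra$ is a unit.  Then $\la re,e\ra$ is a unit, so some
multiple $f$ of $re$ has $\la e,f\ra=1$.  The plane $P=ke+kf$ contains $v$,
and $G\supset\SU(P)$ by Lemma \ref{lem:root}.

For $t\in k^\times$, let $h_t$ be the isometry with $e\mapsto te$ and
$f\mapsto\bar t^{-1}f$ which is trivial on $P^\perp$.  Conjugation by $h_t$
multiplies $[u]$ by $\bar t$.  For $t\in k_0^\times$ we have
$h_t\in\SU(P)\subset G$.  By Hilbert's Theorem 90 there is also a $t\notin
k_0$ with $t/\bar t=\det r$, and then $h_t\in r\SU(P)\subset G$.  Hence $E$
is a $k$-submodule of $e^\perp/ke\cong P^\perp$.

If $E$ were proper, it would be killed by a nonzero linear map $\phi$ from
$P^\perp$ to a residue field of $k$; extend $\phi$ by zero on $P$.  By
Lemma \ref{lem:gen}, there is a multiple $y$ of a $G$-translate of $e$ with
$\la e,y\ra=1$ and $\phi(y)\ne0$.  Write $y=uf$ with $u\in U_e$, so that
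$\phi([u])\ne0$.  The group $G$ contains $R_e$ and $R_y$, hence
$\SU(ke+ky)=u\SU(P)u^{-1}$.  For $t\in k_0\setminus\{0,1\}$, it therefore
contains $uh_tu^{-1}h_t^{-1}\in U_e$.  Thus $(1-t)[u]\in E$, a
contradiction.\qed

\section{Pairs of primes}

Let $\frakp'$ be another good prime, with corresponding $k'$ and $W'$.

\begin{prop}\label{prop:pair}
  If there is an isomorphism $\PSU(W)\to\PSU(W')$ compatible with the
  surjections from $[\Gamma,\Gamma]$, then $\frakp=\frakp'$.
\end{prop}

\begin{proof}
  For $n\ge5$, every isomorphism between these classical groups is induced
  by a bijection $W\to W'$ which is semilinear for a ring isomorphism
  $\sigma:k\to k'$ \cite[Ch.~IV]{Dieudonne}.  (For $\PSL_n$, duality
  corresponds to swapping the factors of $k$.)  Transport the action of
  $\gamma\in\Gamma$ from $W$ to $W'$.  The result induces the same
  automorphism of $\PSU(W')$ as $\gamma$ does, so by (c) the two differ by
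  a scalar.

  Take $\gamma=\tau_T$ with $|T|\in\{2,3\}$.  By \eqref{eq:ss} and
  \eqref{eq:unip}, applied over $\Q(\zeta_N)$, its characteristic
  polynomial is $(x-\lambda_T)^{|T|-1}(x-1)^{n+1-|T|}$.  The eigenvalue $1$
  has multiplicity greater than $n/2$, so the scalar is $1$ and
  $\sigma(\lambda_T)=\lambda_T$.  Dividing a triple by a pair gives
  $\sigma(\lambda_i)=\lambda_i$ for all $i$.  Thus $\sigma$ is an
  isomorphism of $O$-algebras, and $\frakp=\frakp'$.
\end{proof}

\section{Lifting to prime powers}

Choose a generator $\pi$ of the radical of $\Lambda$, with $\bar\pi=-\pi$
if $M=2$ and $l\mid N$, and with $\bar\pi=\pi$ otherwise.  If $1+\pi^j\xi$
is an isometry, with $j\ge1$, then modulo $\pi$ the adjoint of $\xi$ is
$\xi^*=\epsilon\xi$, where $\epsilon=-(\pi/\bar\pi)^j$.  Note that
$\epsilon=1$ can be distinct from $-1$ only when $W$ is symplectic.  Let
$\frakg_j$ be the space of endomorphisms of $W$ with $\xi^*=\epsilon\xi$
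and trace $0$.  For $e$ primitive isotropic and $w\in W$, put
\[
\nu_e(x)=\la x,e\ra e,\qquad
\xi_{e,w}(x)=\la x,e\ra w-\epsilon\la x,w\ra e.
\]
Then $\xi_{e,w}^*=\epsilon\xi_{e,w}$, and $\xi_{e,w}\in\frakg_j$ if $w\in
e^\perp$.

\begin{lem}\label{lem:adj}
  If $\xi^*=\epsilon\xi$ and $\xi$ is not scalar, then the additive group
  $\frakh$ generated by the elements $g\xi g^{-1}-\xi$, $g\in\SU(W)$, is
  $\frakg_j$.
\end{lem}

\begin{proof}
  Clearly $\frakh$ is an $\SU(W)$-stable subgroup of $\frakg_j$.  By (c),
  some $g=\rho_e(1)$ does not commute with $\xi$, and then
  \[
  0\ne\xi-g\xi g^{-1}=\xi_{e,\xi e}+\la\xi e,e\ra\nu_e.
  \]
  This has the form $\xi_{e,w}$.  Indeed, for $\epsilon=1$ we have $\la\xi
  e,e\ra=0$, while for $\epsilon=-1$ we have $\la\xi e,e\ra\in k_0$ and
  $\xi_{e,ce}=(c+\bar c)\nu_e$.  Conjugating by $u\in U_e$ shows that
  $\frakh$ also contains $\xi_{e,uw-w}$.  If $w\notin e^\perp$, some $uw-w$
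  lies in $e^\perp\setminus ke$.  So we may assume that $w\in e^\perp$,
  still with $\xi_{e,w}\ne0$.

  If $\epsilon=1$, then $\xi_{e,w}$ corresponds to $e\wedge
  w\in\bigwedge^2W$.  The isotropic planes form one orbit and span the
  trace $0$ subspace, so we are done.  If $\epsilon=-1$ and $w\notin ke$,
  then $uw-w=ce$, where $c$ ranges over a nonzero ideal of $k$.  So whether
  or not $w\in ke$, the group $\frakh$ contains a nonzero multiple of
  $\nu_e$.  Its conjugates span $\frakg_j$, which is $\mathfrak{sl}_n$,
  $\mathfrak{su}_n$ or $\mathfrak{sp}_n$.
\end{proof}

\begin{lem}\label{lem:lift}
  Let $J\subset\GU(V)$ be a subgroup whose reduction contains $\SU(W)$.  If
  $J$ contains an element $1+\pi\xi$ with $\xi$ nonscalar modulo $\pi$,
  then $[J,J]$ is dense in $\SU(V)$.
\end{lem}

\begin{proof}
  The group $[J,J]$ surjects on $\SU(W)$.  Let $\frakh_j\subset\frakg_j$
  consist of the reductions of those $\eta$ with $1+\pi^j\eta\in[J,J]$; we
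  must show $\frakh_j=\frakg_j$ for all $j$.  Lemma \ref{lem:adj} gives
  this for $j=1$.  Since $\frakh_{j+1}\supset[\frakh_1,\frakh_j]$, the same
  lemma gives the inductive step once we know that $[\frakg_1,\frakg_j]$
  contains a nonscalar element.  Take orthogonal hyperbolic pairs $(e,f)$
  and $(e',f')$, and a vector $w\ne0$ orthogonal to both.  The bracket of
  $\xi_{e,e'}\in\frakg_1$ with $\xi_{f,w}\in\frakg_j$ sends $f'$ to $\pm
  w$, so is not scalar.
\end{proof}

\begin{prop}\label{prop:dense}
  The image of $[\Gamma,\Gamma]$ is dense in $\SU(V)$.
\end{prop}

\begin{proof}
  By Proposition \ref{prop:res}, we need only find the element required by
  Lemma \ref{lem:lift}.

  Suppose $l\mid N$.  By Lemma \ref{lem:subset}, there is an admissible $T$
  such that $\lambda_T$ is neither of $l$-power order nor an $l$-th power
  in $\mu_N$.  Then $1-\lambda_T$ is a unit, and $1-\lambda_T^M$ generates
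  the radical of $\Lambda$.  By \eqref{eq:ss}, we may use $\tau_T^M$.

  Now suppose $l\nmid N$, so that $M=N$ and we may take $\pi=l$.  If
  $N\le5$, the set $S$ of Section 4.1 has $\lambda_S=1$ in $O$, and by
  \eqref{eq:unip} we may use $\tau_S^l$.

  If $N\ge6$, let $\Delta$ be as in Lemma \ref{lem:four}.  As $\Delta$ is
  trivial on $H^\perp$, any element of $\Delta$ that is trivial modulo $l$
  but not modulo $l^2$ will do.  Suppose there is none; we argue on $H$, in
  the manner of \cite[IV.3.4]{Serre}.  Let $u=1+\eta\in\Delta$ reduce to a
  nontrivial transvection, and write $\Tr u=2+\delta$.  Then $l\mid\delta$
  and $\eta^2=\delta u$, so
  \[
  0\equiv u^l-1\equiv l\eta+\eta^l\pmod{l^2}.
  \]
  For $l\ge5$ this is impossible, as $\eta^4\equiv0$.  For $l=2$ it says
  $2\eta+\delta(1+\eta)\equiv0$, which is impossible as $1$ and $\eta$ are
  independent modulo $2$.  For $l=3$ we have $\eta^3\equiv\delta\eta$, so
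  it says that $\Tr u\equiv-1\pmod 9$ for every such $u$.  As $|\F_T|>3$,
  we can choose $u,u'$ reducing to $\rho_f(a),\rho_f(b)$ with $a$, $b$ and
  $a\pm b$ nonzero.  The identity $\Tr(uu')+\Tr(u^{-1}u')=\Tr u\Tr u'$ then
  gives $-2\equiv1\pmod9$, a contradiction.
\end{proof}

\begin{cor}\label{cor:normal}
  A closed normal subgroup of $\SU(V)$ with noncentral image in $\SU(W)$ is
  the whole group.  In particular, $\SU(V)$ is topologically perfect, and
  its only finite simple quotient is $\PSU(W)$.
\end{cor}

\begin{proof}
  We have just seen that $\SU(V)$ surjects on $\SU(W)$ and contains some
  $1+\pi\xi$ with $\xi$ nonscalar modulo $\pi$.  By (c), the normal
  subgroup also surjects on $\SU(W)$.  By Lemma \ref{lem:adj}, its
  commutators with $1+\pi\xi$ supply the element needed in Lemma
  \ref{lem:lift}.
\end{proof}

It follows that the derived subgroup of a large group is again large.

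\begin{thm}\label{thm:sphere}
  Any normal subgroup $F\subset\Gamma$ containing the twist about an arc is
  large.
\end{thm}

\begin{proof}
  The closure of the image of $[\Gamma,\Gamma]$ in
  $\prod_\frakp\SU(V_\frakp)$ surjects on each factor.  By Goursat's lemma,
  Corollary \ref{cor:normal} and Proposition \ref{prop:pair}, it surjects
  on each product of two factors.  A subgroup of a finite product of finite
  perfect groups with this property is the whole product
  \cite[Lem.~5.2.2]{Ribet}.  Applying this to finite quotients, we find
  that $\Gamma$ is large.

  The closure of the image of $F$ is thus normalized by each factor
  $\SU(V_\frakp)$.  It meets that factor in a normal subgroup containing
  $[r,g]$, where $r$ is the given twist and $g\in\SU(V_\frakp)$ is
  arbitrary.  For suitable $g$, the reduction of $[r,g]-1$ is nonzero, and
  it has rank at most $2$, so Corollary \ref{cor:normal} applies.
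\end{proof}

\section{Extending to arbitrary genus}

Let $\kappa$ be an algebraically closed field of characteristic $p\ge0$.
Let $\hat C\to C$ be a connected cyclic cover of degree $N>1$ of smooth
projective curves over $\kappa$, with $C$ of genus $g$.  Let
$x_0,\dots,x_m\in C$ be the ramification points, and assume that $x_0$ is
tame.  The cover defines a rank $1$ local system $\cL$ of $O$-modules on
$U=C\setminus\{x_0,\dots,x_m\}$.  If $s_i$ is its Swan conductor at $x_i$
(zero when $x_i$ is tame), then by the Grothendieck-Ogg-Shafarevich formula
the Prym has rank
\[
n=2g-2+\sum_{0\le i\le m}(1+s_i)
\]
over $O$.  We now call $\frakp$ {\em good} if its residue characteristic
$l$ differs from $p$ and none of the ramification degrees is a power of
$l$.  In that case $V_\frakp=H^1_c(U;\cL\otimes O_\frakp)$ is free of rank
$n$, and the cup product is a perfect anti-Hermitian form on it.

To move $x_0$, write $N=N_pN'$, where $N_p$ is the $p$-part of $N$ (and
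$N_p=1$ if $p=0$).  Our cover is the compositum of a cover $Y\to C$ of
degree $N_p$ and a Kummer cover, given by a line bundle $\cN_0$ with
$\cN_0^{N'}\cong\mathcal O(\sum a_ix_i)$.  The pairs $(x,\cN)$ with
\begin{equation}\label{eq:family}
\cN^{N'}\cong\mathcal O\Bigl(a_0x+\sum_{i>0}a_ix_i\Bigr)
\end{equation}
form a $\Pic^0(C)[N']$-torsor over $C$.  The component $X$ containing
$(x_0,\cN_0)$ is thus an abelian \'etale cover of $C$.  Fix a point
$\infty\in U$, and let $X^\circ\subset X$ be the locus where
$x\notin\{x_1,\dots,x_m,\infty\}$.  Rigidifying $\cN$ and the isomorphism
\eqref{eq:family} at $\infty$, and keeping $Y$ fixed, we obtain over
$X^\circ$ a family of covers with a marked point above $\infty$.  This is
the family considered in \cite[\S\S9--10]{Rains}.

\begin{thm}[Rains]\label{thm:main}
  If $n\ge5$, then the image of $\pi_1(X^\circ)$ in
  $\prod_{\frakp\text{ good}}\GU(V_\frakp)$ contains
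  $\prod_{\frakp\text{ good}}\SU(V_\frakp)$.
\end{thm}

\begin{rem}
  The $\frakp$-adic Tate module of the Prym is an invariant lattice in
  $V_\frakp\otimes\Q$.  By irreducibility modulo each prime, it is a scalar
  multiple of $V_\frakp$, so the theorem applies equally to it.  If $l\ne
  p$ is not good, then modulo a prime over $l$ the sheaf $\cL$ is trivial
  or at least unramified at some $x_i$.  In either case the reduced
  monodromy has a $1$-dimensional constituent.  The omitted primes are
  therefore those omitted in \cite{Rains}.
\end{rem}

\begin{proof}[Proof in characteristic $0$]
  We may take $\kappa=\C$, and identify $V_\frakp$ with $H_1(U;\cL\otimes
  O_\frakp)$.  A loop in $X^\circ$ acts by pushing $x_0$ along the image of
  the loop in $C$, the resulting homeomorphism being lifted to the cover so
  as to act trivially over $\infty$.

  Let $\chi:H_1(U;\Z)\to\mu_N$ be the surjection defining the cover.  If
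  $g>0$, Euclid's algorithm on one handle gives a standard basis of
  $H_1(U;\Z)$ in which some handle class $a$ has $\chi(a)=1$.  Adding to
  $a$ a combination of the other basis elements gives a class on which
  $\chi$ takes the value $\zeta_N$, and whose image in $H_1(C;\Z)$ is
  primitive.  Such a class is represented by a nonseparating simple closed
  curve: represent its image \cite[Prop.~6.2]{FM}, and then slide the curve
  across punctures.  Cut along this curve and repeat.  After $g$ steps we
  obtain a sphere $\Sigma\subset U$ with $m+1+2g=n+2$ punctures, whose
  monodromies generate $\mu_N$.  The new monodromies are $\zeta_N^{\pm1}$,
  so $\Sigma$ has the same good primes as $U$, and the same modules
  $V_\frakp$.

  Let $F\subset\Gamma$ consist of all lifts of pushes of $x_0$ along loops
  in $\Sigma\cup\{x_0\}$.  It is normal by the Birman exact sequence, and
  it contains the twist about any arc ending at $x_0$.  So $F$ is large by
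  Theorem \ref{thm:sphere}.  Since $X\to C$ is abelian and \'etale, every
  commutator of loops lifts to a loop in $X$.  Each element of $[F,F]$
  therefore agrees up to a scalar with an element of the monodromy group.
  The monodromy group thus contains the image of the second derived
  subgroup of $F$, which is large.
\end{proof}

\section{Reducing to finite characteristic}

Now let $p>0$.  Below, $R$ is a complete discrete valuation ring with
residue field $\kappa$ and fraction field $K$ of characteristic $0$, which
we enlarge as needed.  We use three published results.
\begin{itemize}
\item[(A)] \cite{OW,Pop} A cyclic cover of smooth projective curves over
  $\kappa$ lifts, with its group action, to a cover of smooth projective
  curves over some $R$.
\item[(B)] \cite[2.1.1, 2.1.2]{Laumon} Consider a smooth proper curve over
  an excellent noetherian base on which $l$ is invertible, a divisor $D$
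  finite and flat over the base, and a lisse rank $1$ $l$-adic sheaf on the
  complement of $D$.  If the sum of $1+\mathrm{Swan}$ over the points of a
  geometric fibre of $D$ is constant, then the compactly supported
  cohomology groups of the fibres form lisse sheaves on the base.
\item[(C)] \cite[XIII, \S2]{SGA1} If $Z/R$ is a connected smooth proper
  curve and $D$ is a union of disjoint sections, then the fundamental
  groups of both geometric fibres of $Z\setminus D$ surject on
  $\pi_1(Z\setminus D)$.  (Tameness along $D$ is automatic, since $K$ has
  characteristic $0$.)
\end{itemize}

The obstacle to applying (C) directly is that a wild point lifts to several
ramification points with the same reduction.  Following
\cite[\S10.2]{Rains}, we choose the tame weights so that all but one of
them disappear after pulling back to $Y$.  When $p\nmid N$ we have $Y=C$,
and it is enough to lift $C$ in place of using (A).

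\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic $p$]
  Lift $Y\to C$ to $Y_R\to C_R$.  We may assume that the points of $Y_K$
  with nontrivial stabilizer are rational.  Let $\{z_j\}$ consist of the
  sections of $C_R$ below these points, together with one lift of each
  tame $x_i$, $i>0$.  Lift $\infty$ as well.  If $N_p>1$, the part of the
  cohomology of $Y_R$ belonging to a faithful character has the same Euler
  characteristic on both fibres.  The Grothendieck-Ogg-Shafarevich formula
  then gives
  \begin{equation}\label{eq:count}
  \#\{z_j\}=\sum_{i>0}(1+s_i),
  \end{equation}
  which also holds trivially if $N_p=1$.

  For each $i>0$, some $z_j$ through $x_i$ has the same inertia group in
  $Y_R$ as $x_i$ does.  This is clear if $x_i$ is tame.  Otherwise, let
  $\sigma$ generate the stabilizer of a point $y\in Y$ above $x_i$.  Near
  $y$, the fixed scheme of $\sigma$ in $Y_R$ is cut out by one equation,
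  which does not vanish identically on $Y$.  It therefore has a horizontal
  component through $y$, whose stabilizer is exactly $\la\sigma\ra$.
  Choose one such $z_j$ for each $i$, and call it {\em distinguished}.
  The preimage in $Y_R$ of a distinguished section has the same number of
  points in both fibres, so is a union of disjoint sections.

  Give each undistinguished $z_j$ the weight $b_j=-a_0$.  Choose the
  remaining weights so that those of the sections through $x_i$ add up to
  $a_i$.  Now carry out the construction of Section 7 over $R$, with $Y_R$
  in place of $Y$ and with the divisor $a_0x+\sum b_jz_j$ in
  \eqref{eq:family}.  This gives an abelian \'etale cover $X_R\to C_R$, and
  a family of covers over the locus $X_R^\circ$ where $x$ avoids $\infty$
  and the $z_j$.  Its special fibre is the original family.  By
  \eqref{eq:count} and (B), each $V_\frakp$ extends, with its form, to a
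  lisse sheaf $\cV_\frakp$ on $X_R^\circ$.

  The covers over $\bar K$ are connected, since their reductions are, and
  they have the same rank $n$.  Each of their ramification degrees is
  either divisible by $p$ or equal to one of the original ones, so good
  primes remain good.  The characteristic $0$ argument thus shows that the
  monodromy of the $\cV_\frakp$ over $X^\circ_{\bar K}$ is large.

  Let $Z$ be a component of $X_R\times_{C_R}Y_R$.  It is \'etale over
  $Y_R$, hence smooth and proper over $R$.  It is also an abelian cover of
  $X_R$, so the monodromy over $Z_{\bar K}$ is still large.  The preimage
  $D\subset Z$ of $\infty$ and the distinguished sections is a union of
  disjoint sections.  The pullback of $\cV_\frakp$ is defined on all of
  $Z\setminus D$, except at the points of $Z_K$ above the undistinguished
  $z_j$.

  The local monodromy of $\cV_\frakp$ on $X_{\bar K}$ above such a $z_j$ is
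  the twist about a short arc from $x$ to $z_j$.  Since $a_0+b_j=0$, the
  product of the monodromies of the cover at these two points is that of
  $Y_{\bar K}$ at $z_j$, a nontrivial root of unity of $p$-power order.  By
  \eqref{eq:ss}, the order of the twist is the ramification degree of
  $Y_{\bar K}$ at $z_j$, so it becomes trivial on $Z$.  Every $\cV_\frakp$
  therefore extends to a lisse sheaf on $Z\setminus D$.  By (C), their
  joint monodromy on the special fibre is the same as on the geometric
  generic fibre, and so is large.  It is contained in the image of
  $\pi_1(X^\circ)$, which proves the theorem.
\end{proof}

\end{document}
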